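\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbf{B}^2}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Prm}{\mathrm{Pr}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\pol}{\mathrm{pol}}

\title{String diagrams and the homotopy type of free $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
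We compute the classifying space of the strict $2$-category freely generated by an arbitrary computad. It is obtained from the $2$-complex of the computad by attaching at each object a product of copies of $\mathbb{CP}^\infty$, one for each prime bubble. This proves Guetta's conjecture that a free $2$-category is homologically coherent if and only if it is bubble-free. The method is to drop the interchange law, so that $2$-cells become string diagrams with ordered heights, and then to compute the space of reorderings. Finally we show that the singular and polygraphic homology of every strict $\omega$-category agree in degrees at most $3$.
\end{abstract}

\section{Introduction}

A strict $\omega$-category has two natural homology theories. Its \textbf{singular homology} $H^{\sing}$ is the homology of its Street nerve. Its \textbf{polygraphic homology} $H^{\pol}$, introduced in \cite{Met}, is computed by abelianizing a free resolution. There is a comparison map $\chi\colon H^{\sing}\to H^{\pol}$, and an $\omega$-category is \textbf{homologically coherent} when $\chi$ is an isomorphism. The two theories agree for monoids \cite{LM} and for categories \cite{GueCat}. Ara and Maltsiniotis observed that they differ for the $2$-category freely generated by one object and one $2$-cell (see \cite{Gue}).

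A \textbf{bubble} in a $2$-category is a $2$-cell $1_x\Rightarrow 1_x$, and a $2$-category is \textbf{bubble-free} if all its bubbles are identities. In the last chapter of \cite{Gue}, Guetta computes a series of examples and conjectures that a free $2$-category is homologically coherent if and only if it is bubble-free. He also proves that $\chi$ is always an isomorphism in degrees $0$ and $1$, and asks about degrees $2$ and $3$. To our knowledge both problems have remained open. In this paper we solve them, and we determine the homotopy type of every free $2$-category.

\subsection{Results}

Let $P$ be a $2$-computad, with no finiteness assumption, and let $C_P$ be the strict $2$-category that it generates. We write $|C_P|$ for its classifying space. We write $X_P$ for the $2$-dimensional CW complex with one cell for each generator of $P$, attached along its source and target. The cellular homology of $X_P$ is $H^{\pol}(C_P)$. The bubbles at an object $x$ form a free commutative monoid. We call its generators \textbf{prime bubbles} and denote the set of them by $Q_x$.

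\begin{theorem}\label{main}
For every computad $P$ there is a homotopy pushout square
\[\xymatrix{\coprod_x\bigvee_{Q_x}S^2\ar[r]\ar[d] & X_P\ar[d]\\ \coprod_x K(\Z[Q_x],2)\ar[r] & |C_P|,}\]
where $x$ ranges over the objects and the left map is the identity on $H_2$. In particular:
\begin{itemize}
\item $H_k^{\sing}(C_P)\cong H_k(X_P)$ for $k\leq 2$;
\item $H_k^{\sing}(C_P)=0$ for odd $k\geq 3$;
\item for $m\geq 2$, the group $H_{2m}^{\sing}(C_P)$ is free abelian on the pairs consisting of an object $x$ and a monomial of degree $m$ in $Q_x$.
\end{itemize}
\end{theorem}

The conjecture is the equivalence of the first two conditions in the next result.

\begin{theorem}\label{conj}
The following conditions on a computad $P$ are equivalent:
\begin{enumerate}
\item $C_P$ is bubble-free;
\item $C_P$ is homologically coherent;
\item $H_4^{\sing}(C_P)=0$;
\item the map $X_P\to|C_P|$ is a homotopy equivalence;
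\item the map from the $(\infty,2)$-category freely generated by $P$ to $C_P$ is an equivalence.
\end{enumerate}
\end{theorem}

Our last result holds in all dimensions and has no freeness assumption.

\begin{theorem}\label{low}
For every strict $\omega$-category $C$, the map $\chi\colon H_k^{\sing}(C)\to H_k^{\pol}(C)$ is bijective for $k\leq 3$ and surjective for $k=4$.
\end{theorem}

By Theorem \ref{main}, injectivity in degree $4$ fails for every free $2$-category which is not bubble-free.

\subsection{Future work}

It would be interesting to characterize the homologically coherent free $n$-categories for $n\geq3$. The height orderings that we use exist in all dimensions. However, Lemma \ref{short} depends on the fact that the wires in a slice are linearly ordered, and we do not know a replacement for it. Our results also give no criterion for the coherence of $2$-categories which are not free.

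\subsection{Relation to \cite{Ara}}

In \cite{Ara}, Ara\'ujo describes the operations of an $n$-sesquicategory, which is a strict $n$-category without interchange laws, by level trees with crossings. These are string diagrams in which the heights of the nodes are totally ordered. He then shows that the diagrams over a given pasting diagram are related by permutations of heights that preserve the order on each string.

We take from that paper the idea of studying a strict cell through the set of its ordered lifts. We apply it to generators with any number of inputs and outputs, and we regard the lifts of a cell as the points of a space. The order of the heights lets us pick a shortest wire, which can always be contracted. Repeating this determines the space of lifts. It is contractible unless parts of the diagram float and can move around each other, and this accounts for the whole difference between $X_P$ and $|C_P|$.

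\subsection{Relation to other work}

Sesquicategories, and their use in describing free $2$-categories, appear in \cite{Str}. Free $n$-sesquicategories on computads are studied in \cite{Ara2} and \cite{FM}. We refer to \cite{Poly} for computads and polygraphic resolutions, and to \cite{JS} for string diagrams as plane pictures.

Delpeuch and Vicary \cite{DV} solve the word problem for free monoidal categories by decomposing diagrams into connected components and faces. On sets of path components, Propositions \ref{bubbles} and \ref{cells} give this decomposition, and we claim no novelty for that case. The cube complexes of Section \ref{spaces} are the Squier complexes of the theory of diagram groups \cite{GS}.

Condition 5 of Theorem \ref{conj} is a pasting theorem. It was proved for pasting schemes in \cite{Col} and \cite{HORR}. Campion \cite{Cam} proves such a theorem in all dimensions, under loop-freeness hypotheses. Theorem \ref{conj} gives the necessary and sufficient condition in dimension $2$. It allows loops, as well as generators with empty source or target.

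\section{String diagrams}

In this section we describe the $2$-cells of $C_P$ by string diagrams and prove the combinatorial lemma on which the paper rests. We write paths and horizontal composites by juxtaposition, in diagrammatic order, and vertical composites with $\circ$.

\subsection{String diagrams on a computad}

\begin{definition}
A \textbf{computad} $P$ consists of a directed graph, with a set $P_0$ of objects and a set $P_1$ of $1$-generators, and a set $P_2$ of $2$-generators $\alpha\colon s(\alpha)\Rightarrow t(\alpha)$. Here $s(\alpha)$ and $t(\alpha)$ are parallel paths, possibly empty. A \textbf{scalar} at $x$ is a $2$-generator $1_x\Rightarrow1_x$.
\end{definition}

Maps of computads send generators to generators and are the identity on objects. We write $P\sqcup P'$ for the result of adding the generators of $P'$ to $P$, without changing the objects.

\begin{definition}
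A \textbf{step} is a whiskered generator $c\alpha d\colon c\,s(\alpha)\,d\Rightarrow c\,t(\alpha)\,d$. A \textbf{string diagram} from $u$ to $v$ is a sequence of steps
\[u=u_0\Rightarrow u_1\Rightarrow\cdots\Rightarrow u_N=v.\]
The paths $u_i$ are its \textbf{slices} and $N$ is its \textbf{weight}. An \textbf{exchange} replaces two consecutive steps
\[(c\,t(\alpha)\,m\,\beta\,d)\circ(c\,\alpha\,m\,s(\beta)\,d)\quad\text{by}\quad(c\,\alpha\,m\,t(\beta)\,d)\circ(c\,s(\alpha)\,m\,\beta\,d),\]
or conversely.
\end{definition}

String diagrams are the $2$-cells of the free sesquicategory on $P$. The $2$-cells of $C_P$ are their classes under exchanges.

\begin{example}
If each $2$-generator has one input and one output, then the shape of a string diagram is the map sending each step to the string on which it acts. This is a simple $2$-string diagram in the sense of \cite{Ara}.
\end{example}

We draw a string diagram in a rectangle, with one \textbf{node} for each step and one \textbf{wire} for each letter of a slice, followed from slice to slice for as long as it survives. An exchange is an isotopy of this picture. We can therefore speak of the connected components of the graph of nodes and wires, and of their bounded faces. A component of a bubble is \textbf{outer} if it does not lie in a bounded face of another component. Every nonempty bubble has an outer component.

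\subsection{The shortest wire}

\begin{definition}
A \textbf{closed graph} is a computad $\Gamma$ with finitely many generators, in which each $1$-generator occurs exactly once among the sources of the $2$-generators and exactly once among their targets. We call its $1$-generators wires and its $2$-generators nodes. It is \textbf{connected} if the graph formed by these is nonempty and connected. It is \textbf{drawable} if, for some computad $P$, there is a string diagram on $P\sqcup\Gamma$ between paths of $P$ which uses each node of $\Gamma$ exactly once.
\end{definition}

A component of a string diagram on $P$ which does not meet the boundary is a connected drawable closed graph with a map to $P$.

\begin{lemma}\label{short}
Let $\Gamma$ be a connected drawable closed graph. Then either $\Gamma$ consists of one scalar, or it has two distinct nodes of the form
\[a\colon p\Rightarrow l\,w_1\cdots w_k\,r,\qquad b\colon l'\,w_1\cdots w_k\,r'\Rightarrow q,\]
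where $k\geq1$, one of $l,l'$ is empty and one of $r,r'$ is empty.
\end{lemma}

\begin{proof}
If there are no wires, then $\Gamma$ is a scalar. Otherwise choose a string diagram showing that $\Gamma$ is drawable. Each wire of $\Gamma$ is created at one step and consumed at a later one, and it occurs once in each slice in between. Two wires are in the same left to right order in all slices containing both.

Choose a wire, created at step $i$ by a node $a$ and consumed at step $j$ by a node $b$, with $j-i$ minimal. Let $O$ be the set of letters of $t(a)$ and let $I$ be the set of letters of $s(b)$. By minimality, no member of $O$ is consumed before step $j$ and no member of $I$ is created after step $i$. So all of $O\cup I$ occurs in each of $u_i,\dots,u_{j-1}$, and these slices give it the same total order. The slice $u_i$ shows that $O$ is an interval for this order, and the slice $u_{j-1}$ shows that $I$ is an interval. These intervals meet. Hence $O\cap I$ is an interval $w_1,\dots,w_k$, and on each side at most one of $O$ and $I$ extends beyond it.
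\end{proof}

\section{Spaces of string diagrams}\label{spaces}

In this section we introduce the weak analogue $W_P$ of $C_P$ and describe its spaces of $2$-cells in terms of string diagrams. All colimits of spaces are homotopy colimits.

\subsection{Segal spaces}

We denote by $\Seg_k$ the $\infty$-category of $k$-fold Segal spaces, with no completeness condition. Its objects are the $k$-simplicial spaces $Z$ which satisfy the Segal condition in each variable and for which each $Z_{p_1,\dots,p_{i-1},0,\bullet,\dots,\bullet}$ is constant. The multisimplicial nerve identifies strict $k$-categories with the levelwise discrete objects. For parallel $(k-1)$-cells $u,v$ we write $Z(u,v)$ for the space of $k$-cells between them. When $k=2$, we write $\Omega_xZ:=Z(1_x,1_x)$. We use the following standard facts.

\begin{itemize}
\item[(S1)] The \textbf{classifying space} $|Z|$ is the colimit of $Z$. This functor is left adjoint to the constant functor, so it preserves colimits. On strict $k$-categories it is naturally equivalent to the Street nerve \cite{AM}.

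\item[(S2)] The functor $\Seg_k\to\Seg_{k-1}$ sending $Z$ to its \textbf{underlying object} $Z_{\bullet,\dots,\bullet,0}$ preserves colimits. Indeed it has a right adjoint. One takes the \v{C}ech nerve in the last variable, and then applies the right adjoint to the inclusion of $\Seg_k$ among the $k$-simplicial spaces satisfying only the Segal conditions \cite{HauSpans}.

\item[(S3)] Suppose the underlying object of $Z$ is a strict $(k-1)$-category $G$. By the Segal conditions, each $Z_{p_1,\dots,p_k}$ is a disjoint union of finite products of spaces $Z(u,v)$, with indexing depending only on $G$. So $\pi_0Z$ is a strict $k$-category. Moreover, among objects with underlying object $G$, the functors $Z\mapsto Z(u,v)$ preserve sifted colimits and jointly detect equivalences.

\item[(S4)] The objects of $\Seg_2$ whose underlying object is a point are the double deloopings $\BB A$ of $E_2$-algebras in spaces \cite[Theorem 5.1.2.2]{HA}. The functor $\BB$ preserves sifted colimits. Maps $\BB A\to Z$ which send the point to $x$ correspond to $E_2$-maps $A\to\Omega_xZ$. The free $E_2$-algebra on a space $Y$ is
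\[E(Y)=\coprod_{m\geq0}\bigl(E_2(m)\times Y^m\bigr)_{h\Sigma_m}.\]

\item[(S5)] The completion functor from $\Seg_2$ to $(\infty,2)$-categories preserves colimits and does not change the spaces $Z(u,v)$. Categories enriched in simplicial sets, with the Joyal model structure, are a model for $(\infty,2)$-categories \cite{Lur,HauRect}.
\end{itemize}

\begin{notation}
We write $D_k$ for the $k$-globe and $\partial D_k$ for its boundary, both regarded as strict $k$-categories. The pair $(|D_k|,|\partial D_k|)$ is equivalent to a $k$-disc and its boundary.
\end{notation}

\begin{lemma}\label{attach}
Let $G$ be a strict $(k-1)$-category and consider a diagram $G\leftarrow\coprod\partial D_k\to\coprod D_k$. Let $Z$ be its pushout in $\Seg_k$ and let $C$ be its pushout in strict $k$-categories. Then $Z$ has underlying object $G$, and $\pi_0Z=C$.
\end{lemma}

\begin{proof}
The map $\partial D_k\to D_k$ is an isomorphism on underlying objects, so the first claim follows from (S2). By (S3), $\pi_0Z$ is a strict $k$-category. It has the same maps to strict $k$-categories as $Z$, so it is the strict pushout.
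\end{proof}

\subsection{The free object $W_P$}

\begin{definition}
Let $G$ be the free category on the graph of $P$. We define $W_P$ to be the pushout of $G\leftarrow\coprod_{P_2}\partial D_2\to\coprod_{P_2}D_2$ in $\Seg_2$.
\end{definition}

The nerve of $G$ is also the free Segal space on this graph. So the completion of $W_P$ is the free $(\infty,2)$-category on $P$, and $|W_P|\simeq X_P$ by (S1). By Lemma \ref{attach} we have $\pi_0W_P=C_P$. If $P$ consists of one object and a set $Y$ of scalars, then $W_P=\BB E(Y)$.

\begin{definition}
Let $W_P\to Z$ be a map in $\Seg_2$ and let $e_1,\dots,e_d$ be new $2$-generators between paths of $P$. The space of extensions of this map to $W_{P\sqcup\{e_1,\dots,e_d\}}$ is $\prod_iZ(se_i,te_i)$. Evaluation gives a map
\[W_{P\sqcup\{e_1,\dots,e_d\}}(u,v)\times\prod_iZ(se_i,te_i)\to Z(u,v),\]
which we call \textbf{substitution}. It is associative, and natural in $Z$.
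\end{definition}

\begin{definition}
The \textbf{Squier category} $\Sq_P$ is the category enriched in simplicial sets obtained from $G$ by freely adding a $1$-simplex from $s(\alpha)$ to $t(\alpha)$ for each $\alpha\in P_2$.
\end{definition}

Explicitly, an $n$-simplex of $\Sq_P(x,y)$ is a horizontally composable word in $P_1\sqcup P_2$ from $x$ to $y$, together with a \textbf{height} in $\{1,\dots,n\}$ for each letter from $P_2$. Its $i$-th vertex is obtained by replacing each such letter by its target if its height is at most $i$, and by its source otherwise.

The category $\Sq_P$ is built from its objects by pushouts of cofibrations which model the maps $\partial D_1\to D_1$ and $\partial D_2\to D_2$. By (S5), it follows that $W_P(u,v)$ is the mapping space from $u$ to $v$ in the $\infty$-category presented by $\Sq_P(x,y)$, naturally in $P$.

We compute these spaces by the theorem of Dugger and Spivak \cite{DS}. A \textbf{necklace} is a sequence of simplices, each glued at its last vertex to the first vertex of the next. For any simplicial set $L$, the mapping space $\Map_L(u,v)$ in the $\infty$-category presented by $L$ is naturally equivalent to the nerve of the category of necklaces in $L$ from $u$ to $v$. It is also modelled by the simplicial set $\mathfrak{C}L(u,v)$. The latter is covered by cubes, one of dimension $n-1$ for each necklace of nondegenerate simplices with $n\geq1$ edges in its spine.

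A necklace in $\Sq_P(x,y)$ is a string diagram in which independent nodes are allowed to share a height, together with a grouping of its heights. A morphism of necklaces induces bijections of nodes and wires, which preserve incidence and outer components. The weight $N$ is constant on each path component of $W_P(u,v)$, and a necklace of nondegenerate simplices has at most $N$ edges. Hence \emph{each path component of $W_P(u,v)$ is equivalent to a finite dimensional complex}.

\begin{notation}
For a set $S$ of $2$-generators, $W_P(u,v)^S$ denotes the union of the path components whose diagrams use each member of $S$ exactly once. For a closed graph $\Gamma$, the superscript $\Gamma$ stands for its set of nodes.
\end{notation}

If $P\subset P'$, the description by necklaces shows that $W_P(u,v)$ is the union of the path components of $W_{P'}(u,v)$ which use no new $2$-generators.

\begin{lemma}\label{cover}
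Let $P'\to P$ be a map of computads sending paths $u',v'$ to $u,v$. Then $W_{P'}(u',v')\to W_P(u,v)$ is equivalent to a covering map. Its fibre over a diagram is the set of ways of lifting the labels of the nodes and wires to $P'$, compatibly with sources and targets and with the boundary $u',v'$.
\end{lemma}

\begin{proof}
The induced functor on categories of necklaces is a discrete fibration, and its fibres are the sets described. Morphisms of necklaces induce bijections of these sets. So the map of nerves is a covering.
\end{proof}

In particular, let $\Gamma$ be a connected closed graph with a map to $P$. Then the fibre of $W_{P\sqcup\Gamma}(u,v)^\Gamma\to W_P(u,v)$ is the set of isomorphisms over $P$ from $\Gamma$ to a component of the diagram which does not meet the boundary.

\section{Contracting string diagrams}

In this section we compute the spaces $W_P(u,v)$. We first show that the two nodes found in Lemma \ref{short} can be merged without changing the homotopy type, apart from the bubbles trapped between them. We then iterate.

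\subsection{Contracting two nodes}

We identify a simplicial set with the $\infty$-category that it presents. For a functor $f$, we write $f^*$ and $f_!$ for restriction and left Kan extension of covariant functors to spaces.

\begin{lemma}\label{cyl}
Let $L$ be the union of the double mapping cylinders of a diagram of simplicial sets
\[H_0\xleftarrow{f}M_1\xrightarrow{g}H_1\xleftarrow{h}M_2\xrightarrow{j}H_2,\]
with both cylinders $M_i\times\Delta^1$ directed from left to right. For $u\in H_0$ and $v\in H_2$ we have
\[\Map_L(u,v)\simeq\bigl(j_!h^*g_!f^*\Map_{H_0}(u,-)\bigr)(v).\]
For a single double mapping cylinder, the same holds with $g_!f^*$ in place of $j_!h^*g_!f^*$.
\end{lemma}

\begin{proof}
The cylinders are glued in along monomorphisms, so $L$ is a homotopy colimit. A functor from $L$ to spaces therefore consists of functors $F_i$ on $H_i$ and maps $f^*F_0\to g^*F_1$ and $h^*F_1\to j^*F_2$. The left adjoint of restriction to $H_0$ is then $F\mapsto(F,\,g_!f^*F,\,j_!h^*g_!f^*F)$. This left adjoint sends $\Map_{H_0}(u,-)$ to $\Map_L(u,-)$. The case of one cylinder is identical.
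\end{proof}

\begin{notation}\label{setup}
Let $P^+$ be obtained from a computad $P$ by adding $1$-generators $w_i\colon z_{i-1}\to z_i$ for $1\leq i\leq k$, where $k\geq1$, and $2$-generators
\[a\colon p\Rightarrow l\,w_1\cdots w_k\,r,\qquad b\colon l'\,w_1\cdots w_k\,r'\Rightarrow q.\]
Here $p,q,l,r,l',r'$ are paths of $P$, one of $l,l'$ is empty and one of $r,r'$ is empty. Let $e\colon l'pr'\Rightarrow lqr$ be another new $2$-generator, and put $\Omega=\prod_{i=1}^{k-1}\Omega_{z_i}W_P$. For $\omega\in\Omega$ we define a $2$-cell of $W_{P^+}$, parallel to $e$, by
\[\psi(\omega)=(l\,b\,r)\circ(l'\,l\,w_1\omega_1w_2\cdots\omega_{k-1}w_k\,r\,r')\circ(l'\,a\,r').\]
\end{notation}

\begin{lemma}\label{contract}
For all paths $u,v\colon x\to y$ of $P$, substituting $\psi(\omega)$ for $e$ gives an equivalence
\[W_{P\sqcup\{e\}}(u,v)^{\{e\}}\times\Omega\to W_{P^+}(u,v)^{\{a,b\}}.\]
\end{lemma}

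\begin{proof}
For a path $m\colon z\to z'$ let $M(m)=\Sq_P(x,z)\times\Sq_P(z',y)$. Put $H=\Sq_P(x,y)$ and
\[H_1=\Sq_P(x,z_0)\times\prod_{i=1}^{k-1}\Sq_P(z_i,z_i)\times\Sq_P(z_k,y).\]
Consider the diagram $H\xleftarrow{f}M(p)\xrightarrow{g}H_1\xleftarrow{h}M(q)\xrightarrow{j}H$, where
\begin{align*}
f(c,d)&=cpd,& g(c,d)&=(cl,1,\dots,1,rd),\\
j(c,d)&=cqd,& h(c,d)&=(cl',1,\dots,1,r'd).
\end{align*}
Let $L$ be as in Lemma \ref{cyl}. There is a map $L\to\Sq_{P^+}(x,y)$ which sends $(c_0,\dots,c_k)\in H_1$ to $c_0w_1c_1\cdots w_kc_k$ and sends the two cylinders to the whiskerings of $a$ and $b$.

Take a necklace in $\Sq_{P^+}(x,y)$ from $u$ to $v$ which uses each of $a$ and $b$ once. The first vertex of a simplex containing $b$ contains $w_1$, so $a$ lies in a strictly earlier simplex than $b$. The simplices before $a$ and after $b$ contain no $w_i$. Those in between contain each $w_i$ once, in order. The two remaining simplices have the form $cad$ and $cbd$, with $c$ and $d$ words in $P$. So the necklace lifts uniquely to a necklace in $L$ from the first copy of $u$ to the last copy of $v$. Conversely, every such necklace in $L$ arises in this way. The two categories of necklaces are thus isomorphic. With $F=\Map_H(u,-)$, we get
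\[W_{P^+}(u,v)^{\{a,b\}}\simeq(j_!h^*g_!f^*F)(v).\]

Now let $M=M(l'pr')\times\Omega$. Define $h'\colon M\to M(p)$ and $g'\colon M\to M(q)$ by
\[h'(c,d,\omega)=(cl',r'd),\qquad g'(c,d,\omega)=(cl,rd).\]
The same argument with one cylinder gives
\[W_{P\sqcup\{e\}}(u,v)^{\{e\}}\times\Omega\simeq(j_!g'_!h'^*f^*F)(v),\]
where the factor $\Omega$ appears because the functor being extended is constant along $\Omega$.

There is a natural transformation $\tau\colon gh'\Rightarrow hg'$ which is the identity in the first and last factors of $H_1$ and is $\omega_i$ in the factor $\Sq_P(z_i,z_i)$. Substitution sends $ced$ to $c\,\psi(\omega)\,d$. This is the composite of the cylinder of $a$ restricted along $h'$, the transformation $\tau$, and the cylinder of $b$ restricted along $g'$. So the map in the statement is induced by the mate $g'_!h'^*\to h^*g_!$ of $\tau$. We must show that this mate is invertible.

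The square filled by $\tau$ is a product of squares, one for each factor of $H_1$. It is enough to treat each factor. Indeed, invertibility can be tested on representable functors, these are external products of representables, and restriction and left Kan extension along products of maps commute with external products.

In the first factor, $h$ and $h'$ are identities if $l'$ is empty, and $g$ and $g'$ are identities if $l$ is empty. In both cases the mate is an identity. The same holds in the last factor, using $r$ and $r'$. In a middle factor, $g$ and $h$ are both the inclusion of the object $1_{z_i}$, while $g'$ and $h'$ are both the map $\Omega_{z_i}W_P\to *$. Evaluated on a point, the mate is the map $\Omega_{z_i}W_P\to\Map(1_{z_i},1_{z_i})$ given by $\tau$, which is the identity.
\end{proof}

\subsection{Contracting a component}

\begin{proposition}\label{faces}
Let $\Gamma$ be a connected drawable closed graph. There exist objects $x,x_1,\dots,x_d$ and a string diagram $\Gamma[y_1,\dots,y_d]\colon1_x\Rightarrow1_x$ with the following properties.
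\begin{enumerate}
\item Its nodes are those of $\Gamma$ together with one new scalar $y_i$ at each $x_i$, all used once. Each $y_i$ lies in a bounded face of $\Gamma$.
\item Let $P$ be any computad with the same objects, let $u,v$ be parallel paths of $P$ and let $e$ be a new scalar at $x$. Then substituting $\Gamma[\omega_1,\dots,\omega_d]$ for $e$ gives an equivalence
\[W_{P\sqcup\{e\}}(u,v)^{\{e\}}\times\prod_{i=1}^d\Omega_{x_i}W_P\to W_{P\sqcup\Gamma}(u,v)^\Gamma.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of nodes. If $\Gamma$ is a scalar, we take $d=0$. Otherwise let $a,b,w_1,\dots,w_k$ be given by Lemma \ref{short}. Let $\Gamma_0$ be the computad obtained by deleting these generators, and let $\Gamma'=\Gamma_0\sqcup\{e'\}$, with $e'\colon l'pr'\Rightarrow lqr$. Then $\Gamma'$ is a connected closed graph with one node fewer.

A bubble on $P\sqcup\Gamma_0$ cannot use a node of $\Gamma_0$. If it used one, it would also use the node at the other end of each of its wires, since no other generator creates or consumes that wire. As $\Gamma$ is connected, it would then use $a$ or $b$, which is impossible. So $\Omega_zW_{P\sqcup\Gamma_0}=\Omega_zW_P$ for all $z$.

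We apply Lemma \ref{contract} to $P\sqcup\Gamma_0$ and restrict to the diagrams which use each node of $\Gamma_0$ once. For every $P,u,v$, this gives an equivalence
\[W_{P\sqcup\Gamma'}(u,v)^{\Gamma'}\times\prod_{i=1}^{k-1}\Omega_{z_i}W_P\to W_{P\sqcup\Gamma}(u,v)^\Gamma.\]
In particular $\Gamma'$ is drawable, so the inductive hypothesis provides a diagram $\Gamma'[-]$. We define $\Gamma[-]$ by replacing $e'$ in it by $\psi(y'_1,\dots,y'_{k-1})$, where $y_i'$ is a new scalar at $z_i$. Property 1 holds because $y'_i$ is enclosed by $w_i$ and $w_{i+1}$. Property 2 follows from associativity of substitution.
\end{proof}

We fix such a diagram for each $\Gamma$ and call $x$ the \textbf{base} of $\Gamma$.

\begin{lemma}\label{rigid}
Let $\Gamma$ be a connected drawable closed graph with a map to $P$. Then the group $\Aut_P(\Gamma)$ of automorphisms of $\Gamma$ over $P$ is trivial.
\end{lemma}

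\begin{proof}
Let $x$ be the base of $\Gamma$. Let $V\subset\Omega_xW_P$ consist of the diagrams whose whole graph is isomorphic to $\Gamma$ over $P$. By Lemma \ref{cover}, the map $(\Omega_xW_\Gamma)^\Gamma\to V$ is a principal $\Aut_P(\Gamma)$-bundle. Its total space is contractible, by Proposition \ref{faces} applied to the computad with no generators other than the objects. So $V$ is a classifying space for the finite group $\Aut_P(\Gamma)$. Being a path component of $\Omega_xW_P$, it is finite dimensional. Hence the group is trivial.
\end{proof}

\subsection{The spaces $W_P(u,v)$}

\begin{definition}
Let $\GG_x$ be a set of representatives for the isomorphism classes over $P$ of connected drawable closed graphs $\Gamma\to P$ with base $x$. For a map $W_P\to Z$ in $\Seg_2$, we define the \textbf{space of primes}
\[\Prm_x(Z):=\coprod_{\Gamma\in\GG_x}\ \prod_{i=1}^{d}\Omega_{x_i}Z,\]
where $d$ and the $x_i$ depend on $\Gamma$ as in Proposition \ref{faces}. Substitution into the diagrams $\Gamma[-]$ gives a natural map $\Prm_x(Z)\to\Omega_xZ$.
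\end{definition}

In the next two results, $Y=\coprod_xY_x$ is any set of new scalars, with $Y_x$ the set of those at $x$. The functor $\Prm_x$ is always formed using $P$.

\begin{proposition}\label{bubbles}
The map of $E_2$-algebras $E\bigl(Y_x\sqcup\Prm_x(W_{P\sqcup Y})\bigr)\to\Omega_xW_{P\sqcup Y}$ is an equivalence.
\end{proposition}

\begin{proof}
A connected closed graph over $P\sqcup Y$ either lies over $P$ or is a single scalar from $Y$. Replacing $P$ by $P\sqcup Y$, we may therefore assume that $Y$ is empty.

Let $V_m\subset\Omega_xW_P$ consist of the diagrams with exactly $m$ outer components. Let $P^{(m)}$ be obtained from $P$ by adding $m$ copies $\Gamma^{(1)},\dots,\Gamma^{(m)}$ of each $\Gamma\in\coprod_z\GG_z$. The group $\Sigma_m$ acts on $P^{(m)}$ over $P$ by permuting the copies. Let $U_m\subset\Omega_xW_{P^{(m)}}$ consist of the diagrams whose outer components are $\Gamma_1^{(1)},\dots,\Gamma_m^{(m)}$, for some $\Gamma_1,\dots,\Gamma_m$, and whose other components are labelled in $P$. By Lemmas \ref{cover} and \ref{rigid}, the map $U_m\to V_m$ is a principal $\Sigma_m$-bundle.

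Fix $\Gamma_1,\dots,\Gamma_m$ and use Proposition \ref{faces} to contract each $\Gamma_i^{(i)}$ in turn to a scalar $e_i$. The inverse operation draws $\Gamma_i[\omega]$ in a small box around $e_i$. So the components which go into the bubbles $\omega$ are exactly those enclosed by $\Gamma_i^{(i)}$. It follows that a diagram lies in $U_m$ if and only if all these bubbles are labelled in $P$ and the contracted diagram has no nodes other than $e_1,\dots,e_m$. (A further node would give a further outer component, since a scalar encloses nothing.) In this case all the $e_i$ are scalars at $x$, and the space of contracted diagrams is the part of $E(\{e_1,\dots,e_m\})$ using each generator once, which is $E_2(m)$. We obtain an equivalence
\[E_2(m)\times\Prm_x(W_P)^m\to U_m.\]
This map sends the $i$-th prime to $\Omega_xW_{P^{(m)}}$ using the $i$-th copies, and then applies the $E_2$-action. It is therefore $\Sigma_m$-equivariant. Passing to homotopy orbits and taking the union over $m$ gives the result.
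\end{proof}

\begin{proposition}\label{cells}
For parallel paths $u,v\colon x\to y$ of $P$, there is a family of string diagrams $\gamma[y_1,\dots,y_d]\colon u\Rightarrow v$, made of generators of $P$ and new scalars $y_i$ at objects $x_i$ (with $d$ and the $x_i$ depending on $\gamma$), such that for every $Y$ substitution gives an equivalence
\[\coprod_\gamma\ \prod_{i=1}^d\Omega_{x_i}W_{P\sqcup Y}\to W_{P\sqcup Y}(u,v).\]
\end{proposition}

\begin{proof}
We put a frame around the diagrams. Let $\widehat P$ be obtained from $P$ by adding an object $o$, two $1$-generators $w_-\colon o\to x$ and $w_+\colon y\to o$, and two $2$-generators
\[\top\colon1_o\Rightarrow w_-uw_+,\qquad\bot\colon w_-vw_+\Rightarrow1_o.\]
A necklace from $1_o$ to $1_o$ which uses $\top$ and $\bot$ once has $\top$ alone in its first nonconstant simplex and $\bot$ alone in its last. The simplices in between have the form $w_-cw_+$, with $c$ a word in $P\sqcup Y$. We apply Lemma \ref{cyl} with $H_0=M_1=M_2=H_2=*$ and $H_1=\Sq_{P\sqcup Y}(x,y)$. It shows that $\phi\mapsto\bot\circ(w_-\phi w_+)\circ\top$ is an equivalence
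\[W_{P\sqcup Y}(u,v)\to(\Omega_oW_{\widehat P\sqcup Y})^{\{\top,\bot\}}.\]

We decompose the right hand side according to the isomorphism class of the component $\Gamma$ containing $\top$. This component also contains $\bot$. The classes which occur do not depend on $Y$, since scalars can be deleted from a diagram. By Lemmas \ref{cover} and \ref{rigid}, the part indexed by $\Gamma$ is equivalent to the part of $(\Omega_oW_{\widehat P\sqcup Y\sqcup\Gamma})^\Gamma$ in which $\top$ and $\bot$ do not occur outside $\Gamma$.

Now we apply Proposition \ref{faces}. A diagram which starts at $1_o$ and does not use $\top$ has all its slices empty. So the contracted diagram consists of $e$ alone, the base of $\Gamma$ is $o$, and the space of contracted diagrams is contractible. The scalars of $\Gamma[y_1,\dots,y_d]$ lie in bounded faces, so this diagram has the form $\bot\circ(w_-\gamma[y_1,\dots,y_d]w_+)\circ\top$. Thus the part indexed by $\Gamma$ is $\prod_i\Omega_{x_i}W_{P\sqcup Y}$, by substitution into $\gamma$.
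\end{proof}

Taking path components with $Y$ empty, we see that $\Omega_xC_P$ is the free commutative monoid $\N[Q_x]$ on the set
\[Q_x:=\pi_0\Prm_x(W_P)=\Prm_x(C_P).\]
So the prime bubbles are the bubbles with exactly one outer component. In the same way, substitution gives a bijection
\begin{equation}\label{strictcells}
\coprod_\gamma\prod_i\Omega_{x_i}C_P\cong C_P(u,v).
\end{equation}

\section{The classifying space of $C_P$}

In this section we show that $C_P$ is obtained from $W_P$ by making the prime bubbles commute strictly, and we deduce Theorem \ref{main}. We work with families of spaces and of $E_2$-algebras indexed by $P_0$, and we omit the index. For such a family $A$ we write $\BB A=\coprod_x\BB A_x$.

\subsection{Changing the algebra of bubbles}

Choose a point in each path component of $\Prm(W_P)$. This gives a map $Q\to\Prm(W_P)$, and hence maps $E(Q)\to\Omega W_P$ and $\BB E(Q)\to W_P$.

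\begin{definition}
Given a map of families of $E_2$-algebras $E(Q)\to A$, we define
\[Z(A):=W_P\sqcup_{\BB E(Q)}\BB A\in\Seg_2.\]
\end{definition}

By (S2), the underlying object of $Z(A)$ is the free category $G$. The maps $A\to\Omega Z(A)$ and $E(\Prm\,Z(A))\to\Omega Z(A)$ agree on $E(Q)$, naturally in $A$, by construction.

\begin{lemma}\label{change}
For every $A$, the following maps are equivalences, where the pushout is taken in $E_2$-algebras:
\[A\sqcup_{E(Q)}E(\Prm\,Z(A))\to\Omega Z(A),\qquad\coprod_\gamma\prod_i\Omega_{x_i}Z(A)\to Z(A)(u,v).\]
\end{lemma}

\begin{proof}
The functor $A\mapsto Z(A)$ preserves sifted colimits. By (S3), so do the functors $A\mapsto Z(A)(u,v)$, and hence so do disjoint unions of finite products of these. Sifted colimits of $E_2$-algebras are computed in spaces. Therefore both sides of both maps preserve sifted colimits in $A$.

The algebras under $E(Q)$ are generated under sifted colimits by those of the form $E(Q\sqcup Y)$, with $Y$ a family of sets. For these we have $Z(A)=W_{P\sqcup Y}$, and the two maps are those of Propositions \ref{bubbles} and \ref{cells}.
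\end{proof}

\subsection{Making bubbles commute}

An $E_2$-algebra over $\N$ is the same as an $E_2$-algebra in $\N$-graded spaces, and we call the grading weight. We say that a map of graded spaces or algebras is an \textbf{$n$-equivalence} if it is an equivalence in weights at most $n$. Restriction to weights at most $n$ is a symmetric monoidal left adjoint, for the convolution product and its truncation. Consequently $E$ preserves $n$-equivalences, and $n$-equivalences of $E_2$-algebras are stable under pushout.

\begin{theorem}\label{pushout}
The following square is a pushout in $\Seg_2$:
\[\xymatrix{\coprod_x\BB E(Q_x)\ar[r]\ar[d] & W_P\ar[d]\\ \coprod_x\BB\N[Q_x]\ar[r] & C_P.}\]
\end{theorem}

\begin{proof}
Let $A=\N[Q]=\Omega C_P$ and $Z=Z(A)$. The square commutes because $C_P$ is discrete, so it gives a map $Z\to C_P$. We grade all spaces of $2$-cells by their weight in $C_P$. We show by induction on $n$ that $\Omega Z\to\Omega C_P$ is an $n$-equivalence, the case $n=-1$ being empty.

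Every $\Gamma\in\GG_x$ has at least one node. So the part of $\Prm(Z)$ of weight at most $n$ involves only bubbles of weight at most $n-1$. By induction, $\Prm(Z)\to\Prm(C_P)=Q$ is an $n$-equivalence. Its section $Q\to\Prm(Z)$ is then also an $n$-equivalence, and hence so is
\[A\to A\sqcup_{E(Q)}E(\Prm(Z))\simeq\Omega Z,\]
where we used Lemma \ref{change}. The composite $A\to\Omega Z\to\Omega C_P$ is the identity, which completes the inductive step.

Thus $\Omega Z\to\Omega C_P$ is an equivalence. Comparing the second equivalence of Lemma \ref{change} with (\ref{strictcells}), we see that $Z(u,v)\to C_P(u,v)$ is an equivalence for all $u,v$. The result follows from (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply $|-|$ to the square of Theorem \ref{pushout}. By (S1), the result is a homotopy pushout. We have $|W_P|\simeq X_P$ and $|\BB E(Q_x)|\simeq\bigvee_{Q_x}S^2$, while group completion gives $|\BB\N[Q_x]|\simeq K(\Z[Q_x],2)$. The map $E(Q_x)\to\N[Q_x]$ is bijective on $\pi_0$. So the left map is the identity of $\Z[Q_x]$ on $\pi_2=H_2$.

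We model $K(\Z[Q_x],2)$ by the union of the finite products of copies of $\mathbb{CP}^\infty$ indexed by $Q_x$. This has one cell of dimension $2m$ for each monomial of degree $m$, and its $2$-skeleton is $\bigvee_{Q_x}S^2$. Hence $|C_P|$ is obtained from $X_P$ by attaching one $2m$-cell for each object $x$ and each monomial of degree $m\geq2$ in $Q_x$. There are no cells of odd dimension greater than $1$, so cellular homology gives the stated groups.
\end{proof}

\begin{example}
Let $P$ have one object, one $1$-generator $f$, and $2$-generators $\eta\colon1\Rightarrow f$ and $\epsilon\colon f\Rightarrow1$. The only prime is $\epsilon\circ\eta$. It represents the fundamental class of $X_P=S^2$, so $|C_P|\simeq\mathbb{CP}^\infty$.

If we take instead $\eta\colon1\Rightarrow ff$ and $\epsilon\colon ff\Rightarrow1$, then any nonempty family of concentric circles is a prime. So $H^{\sing}_{2m}(C_P)$ has infinite rank for every $m\geq2$, although $P$ is finite.
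\end{example}

\section{The comparison map}

In this section we prove Theorem \ref{low}, and then combine it with Theorem \ref{main} to prove Theorem \ref{conj}.

\subsection{Attaching cells in any dimension}

\begin{lemma}\label{relative}
In the situation of Lemma \ref{attach}, the map
\[\bigoplus H_i(|D_k|,|\partial D_k|)\to H_i(|C|,|G|)\]
is an isomorphism for $i\leq k+1$. If $k=1$, it is an isomorphism for all $i$.
\end{lemma}

\begin{proof}
By (S1), the left hand side is $H_i(|Z|,|G|)$. If $k=1$, then $Z=C$. In general, there is a spectral sequence converging to $H_*(|C|,|Z|)$ whose first page is the sum of the groups
\[H_q(C_{p_1,\dots,p_k},Z_{p_1,\dots,p_k}),\]
placed in total degree $q+p_1+\cdots+p_k$. If some $p_i$ is zero, this group vanishes because $Z$ and $C$ have the same underlying object. If $q\leq1$, it vanishes because $C=\pi_0Z$. So $H_i(|C|,|Z|)=0$ for $i\leq k+1$. Therefore $H_i(|Z|,|G|)\to H_i(|C|,|G|)$ is bijective for $i\leq k$ and surjective for $i=k+1$. In the latter degree its source is zero.
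\end{proof}

\subsection{The map $\chi$ in low degrees}

We recall what we need from \cite{Gue}. Let $\kappa(C)$ be the normalized chain complex of the Street nerve of a strict $\omega$-category $C$, and let $\lambda(C)$ be the abelianization of $C$. There is a natural chain map $\kappa(C)\to\lambda(C)$, which sends a simplex to the class of its top cell. It has the following properties.
\begin{itemize}
\item If $C$ is free, with set of $k$-dimensional generators $P_k$, then $\lambda(C)_k=\Z[P_k]$ and this chain map induces $\chi$.
\item Every $C$ receives a weak equivalence, in the folk model structure, from a free $\omega$-category. Such equivalences induce isomorphisms on both homology theories, compatibly with $\chi$.
\item The $\omega$-categories $D_k$ and $\partial D_k$ are homologically coherent.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{low}]
We may assume that $C$ is free. Its skeleta $C_k$ give exhaustive filtrations of $\kappa(C)$ and $\lambda(C)$, and hence of the homotopy fibre $F$ of $\kappa(C)\to\lambda(C)$. The $k$-th graded piece $F_k$ is the homotopy fibre of
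\[\kappa(C_k)/\kappa(C_{k-1})\to\Z[P_k],\]
where the target is concentrated in degree $k$. The corresponding map for the pair $(D_k,\partial D_k)$ is a quasi-isomorphism. By naturality, (S1) and Lemma \ref{relative}, the displayed map is an isomorphism on $H_i$ for $i\leq k+1$. Since its target has no homology in degree $k+2$, we get $H_i(F_k)=0$ for $i\leq k+1$.

The complex $F_0$ is acyclic, and so is $F_1$, by the last part of Lemma \ref{relative}. So $H_i(F_k)=0$ for all $k$ whenever $i\leq3$. It follows that $H_i(F)=0$ for $i\leq3$, and the long exact sequence gives the result.
\end{proof}

\subsection{Bubble-free $2$-categories}

\begin{proof}[Proof of Theorem \ref{conj}]
If $C_P$ is bubble-free, then every $Q_x$ is empty. Theorem \ref{pushout} then says that $W_P\to C_P$ is an equivalence, so 1 implies 5.

Assume 5. By (S5) and (S3), the map $W_P\to C_P$ is an equivalence already in $\Seg_2$. Applying $|-|$ gives 4.

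Assume 4. Then both homology theories of $C_P$ vanish in degrees greater than $2$. In the remaining degrees $\chi$ is an isomorphism by Theorem \ref{low}. This gives 2.

Condition 2 implies 3, because $\lambda(C_P)$ is zero in degree $4$.

Finally, if $C_P$ has a bubble at $x$ which is not an identity, then there is a prime $\beta\in Q_x$. By Theorem \ref{main}, the monomial $\beta^2$ gives a nonzero class in $H_4^{\sing}(C_P)$. So 3 implies 1.
\end{proof}

\end{document}
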